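\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qsol}{\QQ^{\mathrm{sol}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
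\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A non-abelian linking invariant of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S22, 52C35, 14F35, 57K20}

\begin{abstract}
The linking invariant of Artal, Florens and Guerville-Ball\'e shows that the embedded topology of a line arrangement remembers certain roots of unity. We replace it by a mapping class of the punctured plane. Once suitable lines are added, this class, and the linking invariant with it, can be extracted from an abstract isomorphism between the fundamental groups of the complements. The new invariant remembers every number expressible by radicals: any arrangement defined over a solvable number field is contained in a larger one whose combinatorics and group determine it, up to projective transformations and complex conjugation. The same holds over all number fields of degree at most five, and over certain fields with Galois group $S_{2^k}$. We obtain arbitrarily large tuples of Galois-conjugate arrangements with pairwise non-isomorphic groups, and pairs that the linking invariant cannot separate. The case of an arbitrary number field remains open.
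\end{abstract}

\maketitle

\section*{Introduction}

Two complex line arrangements may have the same incidences and yet be embedded differently in the projective plane. Rybnikov~\cite{Ryb} gave the first example, and separated its members by the fundamental groups of their complements. The question is most delicate for \emph{arithmetic} pairs, whose equations are conjugate under an automorphism of $\Qbar$. Their groups have isomorphic profinite completions, and they share their characteristic varieties and lower central series quotients~\cite{Suc}. The first such pair, over $\QQ(\sqrt5)$, is due to Artal, Carmona, Cogolludo and Marco~\cite{ACCM}.

Artal, Florens and Guerville-Ball\'e attached a root of unity $\I(\B,\xi,\gamma)$ to an arrangement $\B$, a torsion character $\xi$ and a cycle $\gamma$ of the incidence graph. They proved that it depends only on the ordered and oriented topological type of $(\PP^2,\B)$ \cite[Theorem~2.1]{AFG}. Cadegan-Schlieper~\cite{Cad} extended it to the loop linking numbers, and obtained ordered oriented Zariski tuples of any size. Guerville-Ball\'e~\cite{GB22} showed that, under a combinatorial hypothesis, these numbers depend only on the ordered and oriented complement. Rodau~\cite{Rod} extended them further to the homology inclusion.

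These invariants produced many arithmetic pairs~\cite{GB16,GB22}. Separating the groups themselves has required additional computations, which were carried out for pairs~\cite{ACGM} and for triples~\cite{GB22}. As far as we know, all the arithmetic examples of line arrangements live in cyclotomic fields. Linking numbers cannot go beyond these fields: they depend Galois-equivariantly on the equations~\cite{Cad}, so an automorphism fixing the roots of unity leaves them unchanged. For curves of higher degree and for surfaces, by contrast, the whole Galois group is known to be visible in the topology~\cite{BCG,LP}.

In this paper we go beyond the invariance theorem of~\cite{AFG} in two directions. The first concerns its hypothesis. We enlarge any arrangement $\B$ to a fibered arrangement $\A$, called a \emph{completion}. Theorem~\ref{thm:group} turns an abstract isomorphism between the groups of two realizations of $\A$ into a mapping class of the punctured plane that matches the braid monodromies of $\B$. In particular, the group of $\A$ determines the $\I$-invariants of $\B$ up to a common inversion (Corollary~\ref{cor:I}). Nothing is assumed about meridians or peripheral subgroups.

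The second direction concerns the conclusion, and gives our main result, Theorem~\ref{thm:main}. If $\B$ is defined over a solvable number field, then $\A$ can be chosen so that its combinatorics and its group determine \emph{the equations of $\B$}, up to a projective transformation and complex conjugation. Thus every number expressible by radicals becomes a topological invariant, and not only the roots of unity. The theorem holds over a larger field $\KK$, which contains all algebraic numbers of degree at most five and the roots of $x^{2^k}-x-1$. It yields arithmetic tuples of any size with pairwise non-isomorphic groups. The proofs use no computer. Some addition of lines is unavoidable, since the group of a generic arrangement is abelian whatever its coefficients.

The statement one would like is Theorem~\ref{thm:main} over all of $\Qbar$. We have neither proved nor disproved it, see Remark~\ref{rmk:open}.

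Several ideas are borrowed. The recovery of the braid monodromy from a fibered curve is due to Artal, Carmona and Cogolludo~\cite{ACC}, who start from a homeomorphism. The encoding of arithmetic by incidences is von Staudt's. Our treatment of the rational numbers uses a ping-pong on a circle, in the spirit of Matsumoto's theorem on maximal Euler numbers~\cite{Mat}. Radicals are handled by Smith theory~\cite{Bre}, and the remaining numbers by the contraction behind Thurston's rigidity theorem~\cite{DH}. Pop and Topaz~\cite{PT} study a related profinite problem, the recovery of $\Gal(\Qbar/\QQ)$ from two-step nilpotent quotients of arrangement groups.

In \S\ref{sec:fibered} we fix notation for mapping classes and define completions. The invariant is extracted from the fundamental group in \S\ref{sec:invariant}. The main result is stated and proved in \S\ref{sec:rigidity}, apart from one step for non-solvable numbers, which is the subject of \S\ref{sec:periodic}. Examples are given in \S\ref{sec:examples}.

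\section{Fibered arrangements}\label{sec:fibered}

Arrangements are ordered, and $G(\A)$ is the fundamental group of the complement of $\A$ in $\PP^2$. Two arrangements $\A$ and $\A'$ have \emph{the same combinatorics} if the order-preserving bijection between them matches the concurrent triples. A prime then denotes the object of $\A'$ corresponding to an object of $\A$. Paths are composed from right to left, like maps.

\subsection{Mapping classes}\mbox{}

Let $S,S'\subset\CC$ be finite sets with at least two elements, with a given bijection $S\to S'$. A \emph{class} $\theta\colon S\to S'$ is an isotopy class, relative to $S$, of orientation-preserving homeomorphisms of $\CC$ extending the bijection. For $R\subset S$ we write $\theta_R$ for the class obtained by forgetting the other points. The classes extending the identity of $S$ form the pure mapping class group $\Mod(S)$ of the sphere punctured at $S\cup\{\infty\}$.

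Let $\M_S$ be the space of injections $S\to\CC$ modulo affine maps of $\CC$. Isotopy extension identifies the classes $S\to S'$ with the homotopy classes of paths in $\M_S$ from $S$ to $S'$. We use the following standard facts; see \cite[Chapters 2--4, 7 and~8]{FM}, and \cite{Ker} for non-simple curves in (F4).
\begin{enumerate}
\item[(F1)] $\Mod(S)$ is torsion-free, and trivial if $\#S=2$. An element that fixes each curve of a filling system is trivial.
\item[(F2)] For $r,r'\notin S$, pushing $r$ along paths is a bijection from the homotopy classes of paths from $r$ to $r'$ in $\CC\setminus S$ to the classes $S\cup\{r\}\to S\cup\{r'\}$ that are trivial on $S$.
\item[(F3)] Consider an isomorphism between the fundamental groups of two spheres with at least three punctures. If it matches the loops around the punctures up to conjugation and inversion, then its outer class is induced by a homeomorphism, which is unique up to isotopy.
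\item[(F4)] A product of right Dehn twists along disjoint, non-isotopic, essential curves determines these curves. It fixes the free homotopy class of a closed curve only if this curve has intersection number zero with each of them.
\end{enumerate}

\subsection{Monodromy}\mbox{}

\begin{de}
A \emph{family} is a finite set $\Lambda$ of at least two affine functions $\lambda(x)=ax+b$, identified with the lines $y=\lambda(x)$. It is a \emph{pencil} if these lines have a common point in $\PP^2$. We write $\Lambda(x)\subset\CC$ for the set of values at $x$, and $\Sing\Lambda$ for the set of $x\in\CC$ at which two values coincide.
\end{de}

A path $\beta$ from $s$ to $t$ in $\CC\setminus\Sing\Lambda$ moves the points $\Lambda(x)$, and so defines a class
\[
\rho_\Lambda(\beta)\colon\Lambda(s)\to\Lambda(t).
\]
Let $x$ be close to a point $t\in\Sing\Lambda\cup\{\infty\}$. Each multiple point of $\Lambda$ lying over $t$ gives a \emph{vanishing disc} in the fiber over $x$, which contains exactly the values of the lines through that point. For $t=\infty$ these are the sets of parallel lines. The discs are disjoint, and the monodromy around $t$ is the product of the right Dehn twists along their boundaries.

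\begin{lem}\label{lem:fill}
Let $\Lambda$ be a family that is not a pencil, and let $\Gamma\subset\Mod(\Lambda(x_0))$ be its monodromy group at a point $x_0\notin\Sing\Lambda$.
\begin{enumerate}
\item The only conjugacy classes of $\pi_1(\CC\setminus\Lambda(x_0))$ fixed by $\Gamma$ are the powers of the loops around the punctures, including $\infty$.
\item The centralizer of $\Gamma$ in $\Mod(\Lambda(x_0))$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Carry all the vanishing discs to the fiber over $x_0$ along chosen paths. Their boundaries are essential, and any two punctures lie in a common disc. We claim that the boundaries fill.

Otherwise some essential simple closed curve has intersection number zero with all of them. It bounds a disc $D\subset\CC$ whose punctures form a subfamily $\Delta\neq\Lambda$. Take $\lambda\in\Delta$ and $\mu\notin\Delta$. Up to isotopy, the vanishing disc containing $\lambda$ and $\mu$ is neither disjoint from $D$ nor inside $D$, so it contains $D$. Hence $\Delta\cup\{\mu\}$ is a pencil for every $\mu$, and so is $\Lambda$. This proves the claim.

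Now (1) follows from (F4). An element of the centralizer permutes the curves of each local monodromy, by (F4). It fixes each of them because it fixes the punctures, so it is trivial by (F1).
\end{proof}

\subsection{Completions}\mbox{}

\begin{de}\label{def:completion}
Let $\Lambda_0$ be a family that is not a pencil, and let $T_0\supset\Sing\Lambda_0$ be a finite subset of $\CC$ with at least two elements. A \emph{completion} $\A$ of $(\Lambda_0,T_0)$ is built in three steps.
\begin{enumerate}
\item Let $\Lambda_1$ be the union of $\Lambda_0$, the diagonal $y=x$, and the horizontal lines $y=t$ for $t\in T_0$.
\item On each line of $\Lambda_1$ choose two general points. Through each chosen point draw general lines, in numbers that are pairwise distinct and larger than $\#\Lambda_1$. Let $\Lambda\supset\Lambda_1$ be the resulting family.
\item Choose a finite set $T\supset T_0\cup\Sing\Lambda$ with $\#T>\#\Lambda$. Then $\A$ consists of $\Lambda$, the vertical lines $x=t$ for $t\in T$, and the line at infinity.
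\end{enumerate}
\end{de}

In (2), \emph{general} means two things. Each chosen point lies only on its line of $\Lambda_1$ and on the lines drawn through it. Three concurrent lines of $\Lambda$ belong to $\Lambda_1$ or meet at a chosen point. All choices can be made over any field of definition of $\Lambda_0$ and $T_0$.

If $\A'$ has the same combinatorics as $\A$, we always use coordinates in which its line at infinity, vertical lines, horizontal lines and diagonal have the same form. Then $\A'$ is a completion of a pair $(\Lambda_0',T_0')$, and the lines $x=t$ and $y=t$ correspond to $x=t'$ and $y=t'$.

\section{Invariant}\label{sec:invariant}

Let $\A$ and $\A'$ be as above. The following notion takes the place of the equality of two linking numbers.

\begin{de}
An \emph{equivalence} from $(\Lambda_0,T_0)$ to $(\Lambda_0',T_0')$ consists of a class $\theta\colon T_0\to T_0'$ and classes $\phi_t\colon\Lambda_0(t)\to\Lambda_0'(t')$, for $t\in T_0$, such that
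\begin{equation}\label{eq:equiv}
(\phi_t)_{\Delta(t)}\,\rho_\Delta(\beta)=\rho_{\Delta'}(\theta\beta)\,(\phi_s)_{\Delta(s)}
\end{equation}
for every subfamily $\Delta\subset\Lambda_0$, all $s,t\in T_0\setminus\Sing\Delta$, and every path $\beta$ from $s$ to $t$ in $\CC\setminus\Sing\Delta$.
\end{de}

\begin{thm}\label{thm:group}
Let $\A$ be a completion of $(\Lambda_0,T_0)$, and let $\A'$ have the same combinatorics. Suppose that $G(\A)\cong G(\A')$. Then, after replacing $\A'$ by its complex conjugate if necessary, there is an equivalence from $(\Lambda_0,T_0)$ to $(\Lambda_0',T_0')$.

Moreover, if $\Lambda_0$ contains the lines $y=c$ for all $c$ in a subset $C\subset T_0$ with at least two elements, then $(\phi_t)_C=\theta_C$ for all $t$.
\end{thm}

The proof begins with two lemmas, which produce a homeomorphism between generic fibers and show that it respects the order. Fix $x_0\notin T$, $x_0'\notin T'$ and an isomorphism $\Theta\colon G(\A)\to G(\A')$.

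\begin{lem}\label{lem:fiber}
There are an isomorphism $\bar\Theta\colon\pi_1(\CC\setminus T,x_0)\to\pi_1(\CC\setminus T',x_0')$ and a homeomorphism $\phi$ of $\PP^1$, sending $\Lambda(x_0)\cup\{\infty\}$ onto $\Lambda'(x_0')\cup\{\infty\}$, such that up to isotopy
\begin{equation}\label{eq:conj}
\phi\,\rho_\Lambda(\beta)\,\phi^{-1}=\rho_{\Lambda'}(\bar\Theta\beta)\qquad\text{for all }\beta\in\pi_1(\CC\setminus T,x_0).
\end{equation}
\end{lem}

\begin{proof}
The complement of $\A$ fibers over $\CC\setminus T$, which gives an exact sequence
\[
1\to N\to G(\A)\to\pi_1(\CC\setminus T,x_0)\to1,\qquad N=\pi_1(\CC\setminus\Lambda(x_0)).
\]
The outer action on $N$ is given by $\rho_\Lambda$. The image of $\Theta(N)$ in the free group $\pi_1(\CC\setminus T')$ is normal and is generated by $\#\Lambda$ elements. A non-trivial finitely generated normal subgroup of this free group has finite index, hence rank at least $\#T>\#\Lambda$. So the image is trivial. By symmetry $\Theta(N)=N'$, and $\Theta$ induces $\bar\Theta$.

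By Lemma~\ref{lem:fill}(1), the loops around the punctures and their inverses are characterized in $N$: they are the elements that are not proper powers and whose conjugacy class in $N$ is invariant under $G(\A)$. Thus $\Theta|_N$ is induced by a homeomorphism $\phi$, by (F3). The uniqueness in (F3) gives \eqref{eq:conj}.
\end{proof}

\begin{lem}\label{lem:labels}
The homeomorphism $\phi$ fixes $\infty$ and sends $\lambda(x_0)$ to $\lambda'(x_0')$ for every $\lambda\in\Lambda_1$.
\end{lem}

\begin{proof}
Label the punctures by $\Lambda\cup\{\infty\}$, and consider four of them. Their cross-ratio is a rational function of $x$. If it is not constant, it has a zero, around which the monodromy of the four points is non-trivial. So their monodromy is trivial exactly when the cross-ratio is constant.

This happens exactly when the lines among the four are concurrent. The statement is clear if one of the punctures is $\infty$. For four lines, factor the proportional binary forms $(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)$ and $(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)$: two of the triples are concurrent, hence so are all four lines.

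Call a \emph{block} a maximal set of at least four punctures, all of whose four-element subsets have trivial monodromy. A block consists of $\infty$ and the lines through a point of multiplicity at least three of $\Lambda$. By \eqref{eq:conj}, $\phi$ sends blocks to blocks. The blocks of the points chosen in Definition~\ref{def:completion}(2) are identified by their cardinalities, so each goes to the corresponding block of $\Lambda'$. Their common intersection is $\{\infty\}$, and the two blocks attached to $\lambda\in\Lambda_1$ intersect in $\{\infty,\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:group}}]
After conjugating $\A'$ if necessary, $\phi$ preserves the orientation. By Lemma~\ref{lem:labels} we can restrict \eqref{eq:conj} to any subfamily of $\Lambda_1$.

Take first the subfamily formed by the diagonal and the lines $y=t$, $t\in T_0$. Its fiber at $x_0$ is $T_0\cup\{x_0\}$, and its monodromy along $\beta$ is the push of $x_0$ along $\beta$. Let $\theta$ be the restriction of $\phi$ to this fiber. Conjugation by $\theta$ sends the push along $\beta$ to the push along $\theta\beta$. By (F2), the loops $\bar\Theta\beta$ and $\theta\beta$ are therefore homotopic in $\CC\setminus T_0'$. Restricting \eqref{eq:conj} to $\Lambda_0$, we get
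\begin{equation}\label{eq:braid}
\phi\,\rho_{\Lambda_0}(\beta)\,\phi^{-1}=\rho_{\Lambda_0'}(\theta\beta)\qquad\text{for all }\beta\in\pi_1(\CC\setminus T_0,x_0).
\end{equation}

Let $t\in T_0$, and represent $\theta$ by a homeomorphism that is a translation near $t$. For a path $\beta$ in $\CC\setminus T_0$ from $x_0$ to a point close to $t$, consider the class
\[
\rho_{\Lambda_0'}(\theta\beta)\,\phi\,\rho_{\Lambda_0}(\beta)^{-1}.
\]
By \eqref{eq:braid}, it conjugates the local monodromy at $t$ to the local monodromy at $t'$. By (F4), it has a representative sending vanishing discs to vanishing discs. Collapsing each disc to a point gives a class $\phi_t\colon\Lambda_0(t)\to\Lambda_0'(t')$.

If $t\notin\Sing\Delta$, each disc contains at most one point of $\Delta$. Hence
\begin{equation}\label{eq:phit}
(\phi_t)_{\Delta(t)}=\rho_{\Delta'}(\theta\beta)\,\phi_{\Delta(x_0)}\,\rho_\Delta(\beta)^{-1}
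\end{equation}
for one path $\beta$ from $x_0$ to $t$ in $\CC\setminus\Sing\Delta$. By \eqref{eq:braid}, it holds for every such path, and \eqref{eq:equiv} follows. If $\Delta$ consists of the lines $y=c$, $c\in C$, then $\rho_\Delta$ is the identity and \eqref{eq:phit} reads $(\phi_t)_C=\theta_C$.
\end{proof}

We now return to the invariant of~\cite{AFG}. Let $\B$ be an arrangement that is not a pencil. Choose affine coordinates in which $\B$ is a family without parallel lines, and its multiple points have distinct abscissae. A completion of $(\B,\Sing\B)$ will be called a completion of $\B$.

An \emph{inner-cyclic} pair $(\xi,\gamma)$ consists of a torsion character $\xi$ of $G(\B)$ and a circular cycle $\gamma$ of the incidence graph, through lines $\ell_1,\dots,\ell_r$ and points $p_j=\ell_j\cap\ell_{j+1}$. One requires that $\xi$ be trivial on the meridian of every line through a point $p_j$, and on the product of the meridians at every multiple point of a line $\ell_j$. Take a loop made of simple arcs in the lines $\ell_j$, joining $p_{j-1}$ to $p_j$ and avoiding the other multiple points. Then $\I(\B,\xi,\gamma)$ is the value of $\xi$ on this loop, pushed slightly off $\B$. It does not depend on the choices \cite[Lemma~2.2]{AFG}.

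\begin{cor}\label{cor:I}
Let $\A$ be a completion of $\B$, and let $\A'$ have the same combinatorics. If $G(\A)\cong G(\A')$, there is a sign $\varepsilon$ such that
\[
\I(\B',\xi,\gamma)=\I(\B,\xi,\gamma)^{\varepsilon}
\]
for every inner-cyclic pair $(\xi,\gamma)$.
\end{cor}

\begin{proof}
Complex conjugation inverts $\I$ \cite[Proposition~2.5]{AFG}, so we may assume that an equivalence exists. Let $R$ be the set of lines of $\B$ on whose meridians $\xi$ is non-trivial. We may assume that it contains a line $m_0$.

Let $t_j$ be the abscissa of $p_j$. Choose simple paths $\beta_j$ from $t_{j-1}$ to $t_j$, whose interiors avoid $\Sing\B$, and lift them to the lines $\ell_j$. The resulting loop avoids the lines of $R$, and
\[
\I(\B,\xi,\gamma)=\prod_{m\in R}\xi(m)^{w_m},
\]
where $w_m$ is the winding number of $(y-m(x))/(y-m_0(x))$ along the loop.

The families $\Delta_j=R\cup\{\ell_j\}$ satisfy $\Delta_j(t_j)=\Delta_{j+1}(t_j)$. So we can form the product $\Phi=\rho_{\Delta_r}(\beta_r)\cdots\rho_{\Delta_1}(\beta_1)$ in $\Mod(\Delta_1(t_0))$, and each $w_m$ is the value on $\Phi$ of a homomorphism to $\ZZ$. For $\B'$ use the paths $\theta\beta_j$. By \eqref{eq:equiv}, the corresponding product is $\phi_{t_0}\Phi\phi_{t_0}^{-1}$, which has the same winding numbers.
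\end{proof}

\begin{rmk}
Extending $\xi$ by $1$ on the added lines gives an inner-cyclic pair of $\A$ with the same invariant. For these pairs, the homeomorphism of $(\PP^2,\A)$ required in \cite[Theorem~2.1]{AFG} has thus been replaced by an abstract isomorphism of groups.
\end{rmk}

\section{Rigidity}\label{sec:rigidity}

A number field $K\subset\CC$ is \emph{radical} if it is obtained from $\QQ$ by successively adjoining numbers $\alpha$ such that $\alpha^p$ lies in the preceding field for some prime $p$. The union of the radical fields is the maximal solvable extension $\Qsol$ of $\QQ$. A rational map is \emph{postcritically finite} if the forward orbits of its critical points are finite.

Let $\KK$ be the field generated over $\Qsol$ by the periodic points of all postcritically finite maps of degree at least two that are compositions of rational maps of degree at most two with coefficients in $\Qsol$.

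\begin{thm}[Main result]\label{thm:main}
Let $\B$ be a line arrangement defined over $\KK$. There is an arrangement $\A\supset\B$, defined over $\KK$, with the following property. If $\A'$ has the same combinatorics as $\A$ and $G(\A')\cong G(\A)$, then $\B'$ is projectively equivalent, as an ordered arrangement, to $\B$ or to its complex conjugate.

If $\B$ is defined over a radical field $K$, then $\A$ can be defined over $K$.
\end{thm}

We first reduce the theorem to a statement about a single mapping class. We then prove that statement for $\QQ$, and show that it passes to radical extensions.

\subsection{Linear classes}\mbox{}

\begin{de}
Let $C\subset\Qbar$ be a finite set containing $0$ and $1$, and let $\sigma\colon\QQ(C)\to\CC$ be an embedding. A class $\theta\colon C\to\sigma(C)$ extending $\sigma|_C$ is \emph{linear} if
\begin{equation}\label{eq:linear}
\theta_{\Delta(t)}\,\rho_\Delta(\beta)=\rho_{\Delta^\sigma}(\theta\beta)\,\theta_{\Delta(s)}
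\end{equation}
whenever $\Delta$ is a family, $s$ and $t$ are distinct points of $C\setminus\Sing\Delta$ with $\Delta(s)\cup\Delta(t)\cup\Sing\Delta\subset C$, and $\beta$ is a path from $s$ to $t$ in $\CC\setminus\Sing\Delta$.
\end{de}

\begin{propo}\label{prop:linear}
For every such $C$ there is an arrangement $\A_C$ over $\QQ(C)$, containing all the lines $\lambda$ with $\lambda(0),\lambda(1)\in C$, with the following property. Let $\A'$ have the same combinatorics and an isomorphic group. After a projective transformation of $\A'$, and possibly a complex conjugation, there are an embedding $\sigma$ such that $\lambda'=\lambda^\sigma$ for all these lines, and a linear class $C\to\sigma(C)$.

If $\A'$ is the conjugate of $\A_C$ by an embedding $\sigma_0$, then $\sigma$ is $\sigma_0$ or $\overline{\sigma_0}$.
\end{propo}

\begin{proof}
Let $\alpha$ be a primitive element of $\QQ(C)$. Write its minimal equation as $P_1(\alpha)=P_2(\alpha)$, and write each $c\in C$ as the solution of an equation $nc+Q_1(\alpha)=Q_2(\alpha)$, where $n\geq1$ and all coefficients are non-negative integers. Let $\hat C\supset C$ be a finite subset of $\QQ(C)$ containing all the values met when these expressions are computed from $0$, $1$, $\alpha$ and $c$ by sums and products.

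Let $\Lambda_0$ be the family of the non-vertical lines containing two points of $\hat C\times\hat C$. Put $T_0=\hat C\cup\Sing\Lambda_0$, and let $\A_C$ be a completion of $(\Lambda_0,T_0)$. Normalize the coordinates of $\A'$ so that $0'=0$ and $1'=1$, and apply Theorem~\ref{thm:group}.

A point $(a,b)\in\hat C\times\hat C$ corresponds to $(a',b')$. The line $y=x+a$ is parallel to the diagonal and contains $(0,a)$ and $(b,a+b)$. The line $y=ax$ contains $(0,0)$, $(1,a)$ and $(b,ab)$. So $c\mapsto c'$ preserves the sums and products that stay in $\hat C$, and it agrees on $C$ with an embedding $\sigma$. Hence $\lambda'=\lambda^\sigma$ for every line $\lambda\in\Lambda_0$ through two points of $C\times C$.

Every family $\Delta$ occurring in \eqref{eq:linear} consists of such lines. Since $(\phi_t)_C=\theta_C$, the identity \eqref{eq:equiv} says that $\theta_C$ is linear. Finally, a conjugate of $\A_C$ is already in normalized coordinates, which gives the last assertion.
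\end{proof}

The restriction of a linear class to a smaller set is linear. We say that a statement holds \emph{for large $C$} if it holds for all linear classes on all sets $C$ containing a certain finite set, which depends neither on $\sigma$ nor on $\theta$. In this section, that finite set always lies in the field generated by the data. For large $C$, the identity \eqref{eq:linear} also holds for loops, since a loop is a product of two paths through an auxiliary point.

\begin{lem}\label{lem:affine}
Let $S\subset\Qbar$ be finite with $\#S\geq2$, and let $u(y)=ay+b$ with $a,b\in\Qbar$ and $a\neq0$. For large $C$ we have $\theta_{u(S)}\,u=u^\sigma\,\theta_S$.
\end{lem}

\begin{proof}
Apply \eqref{eq:linear} to the family $\{(1-x)c+x\,u(c)\mid c\in S\}$, with $s=0$ and $t=1$. Its only possible singular value is $1/(1-a)$. All its other fibers are affine images of $S$, so the class of every path from $0$ to $1$ is $u$.
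\end{proof}

\begin{de}
A finite set $S\subset\Qbar$ with $\#S\geq2$ is \emph{rigid} if, for large $C$, the embedding $\sigma$ is the identity on $S$ and $\theta_S=1$. A number field $K$ is \emph{rigid} if all such subsets of $K$ are rigid, and the finite sets required in $C$ can be chosen in $K$.
\end{de}

\subsection{Rational numbers}\mbox{}

For $n\geq1$ put
\[
A=\{0,1,\dots,n\},\qquad \Delta=A\cup\{x,\,x+1\},\qquad T=\Sing\Delta=\{-1,0,\dots,n\},
\]
where the elements of $A$ are regarded as constant functions.

\begin{lem}\label{lem:faithful}
The monodromy $\rho_\Delta$ is injective on $\pi_1(\CC\setminus T)$.
\end{lem}

\begin{proof}
For $x\notin T$, give $\CC\setminus\Delta(x)$ its hyperbolic metric. Let $\mathcal R_x$ be the circle of geodesic rays issuing from the cusp $x+1$. Homeomorphisms of punctured spheres that match this cusp act on these circles, through their action on the boundary of the universal cover, and the action depends only on the isotopy class. A simple arc from $x+1$ to another puncture determines a point of $\mathcal R_x$. Disjoint non-isotopic arcs give distinct points, in the cyclic order of the arcs.

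The closed upper half-plane minus $T$ is simply connected. Over it, we use $\rho_\Delta$ to identify all the $\mathcal R_x$ with one circle $\mathcal R$. For $\operatorname{Im}x>0$ consider the following arcs from $x+1$: the segment $r_{-1}$ to $x$, the segments $r_b$ to the points $b\in A$, and the horizontal half-line $r_{n+1}$ going to the right. They vary continuously with $x$. So they give $n+3$ distinct points $r_{-1},r_0,\dots,r_{n+1}$ of $\mathcal R$, in this cyclic order.

Let $J$ be one of the $n+3$ components of $\RR\setminus T$, and let $x\in J$. Complex conjugation is an isometry of $\CC\setminus\Delta(x)$, and acts on $\mathcal R$ as a reflection $s_J$. Its two fixed points are the real arcs from $x+1$ to the neighbouring punctures. Letting $x$ approach $J$ from above, we find that they are
\[
\begin{array}{ll}
r_{-1},\ r_0 & \text{for } J=(-\infty,-1),\\
r_b,\ r_{b+1} & \text{for } J=(b-1,b),\ 0\leq b\leq n,\\
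r_{n+1},\ r_{-1} & \text{for } J=(n,+\infty).
\end{array}
\]
These are the $n+3$ pairs of consecutive points. They bound pairwise disjoint open arcs $I_J$, and $s_J$ maps the interior of $\mathcal R\setminus I_J$ onto $I_J$.

Transport along a path in the lower half-plane is the complex conjugate of transport along the mirror path. Therefore a loop, based in the upper half-plane, that crosses the real axis successively in $J_1,\dots,J_{2m}$ acts on $\mathcal R$ by $s_{J_{2m}}\cdots s_{J_1}$. If the loop is not null-homotopic, we may assume that $m\geq1$ and that consecutive intervals are distinct. For $J\neq J_1,J_{2m}$, this product maps $I_J$ into $I_{J_{2m}}$, so it is not the identity.
\end{proof}

\begin{propo}\label{prop:Q}
The field $\QQ$ is rigid.
\end{propo}

\begin{proof}
By Lemma~\ref{lem:affine}, it suffices to prove that $A=\{0,\dots,n\}$ is rigid for all $n$. For $n=1$ this is (F1). Assume it for $n$. We prove that $T$ is rigid, which gives the case $n+1$ by translation.

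Take the base point $s=n+1$, and write $\rho=\rho_\Delta$ and $\phi=\theta_{\Delta(s)}$. For large $C$,
\begin{equation}\label{eq:rod}
\phi\,\rho(\beta)\,\phi^{-1}=\rho(\theta\beta)\qquad\text{for all }\beta\in\pi_1(\CC\setminus T,s).
\end{equation}
Let $\delta$ be a loop around $\infty$. Then $\rho(\delta)=\tau_1\tau_2$, where $\tau_1$ and $\tau_2$ are the twists along the boundaries of disjoint discs containing $A$ and $\{s,s+1\}$. We have $\theta\delta=\omega\delta\omega^{-1}$ for some loop $\omega$. So $\phi_1=\rho(\omega)^{-1}\phi$ commutes with $\tau_1\tau_2$, and preserves both discs by (F4).

The restriction of $\phi_1$ to $A$ is trivial, by the induction hypothesis and because the points of $A$ do not move. The second disc and the complement of the two discs are pairs of pants. Hence $\phi_1=\tau_1^i\tau_2^j$ for some $i,j\in\ZZ$.

Let $w\colon\Mod(\Delta(s))\to\ZZ$ be the winding number of $(y_{s+1}-y_s)/(y_1-y_0)$, where $y_c$ is the position of the point labelled $c$. It vanishes on the image of $\rho$, and $w(\tau_2)=-w(\tau_1)=\pm1$. The map $y\mapsto s+1-y$ permutes $\{0,1,s,s+1\}$ and changes the above ratio into its inverse. By Lemma~\ref{lem:affine} it commutes with $\theta_{\{0,1,s,s+1\}}$, so $w(\phi)=-w(\phi)=0$. Thus $i=j$ and $\phi=\rho(\omega\delta^i)$.

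Now \eqref{eq:rod} and Lemma~\ref{lem:faithful} show that $\theta$ acts on $\pi_1(\CC\setminus T,s)$ as the conjugation by $\omega\delta^i$. By (F3), $\theta_T=1$.
\end{proof}

\subsection{Radical extensions}\mbox{}

\begin{propo}\label{prop:radical}
Let $F$ be a rigid number field, and let $K=F(\alpha)$ with $\alpha^p\in F$ for a prime $p$. Then $K$ is rigid.
\end{propo}

We may assume that $[K:F]=e+1\geq2$. Let $\PP^e$ be the projective space of the complex vector space $\Hom_F(K,\CC)$. A \emph{basic open set} is a subset
\[
\Omega(E)=\{[u]\in\PP^e\mid u(c)\neq0\text{ for all }c\in E\},
\]
where $E\subset K^*$ is finite. Every embedding of $K$ over $F$ lies in every basic open set. For a finite set $S\subset K$, let $U_S$ be the basic open set of those $u$ that are injective on $S$. Restriction to $S$ gives a map $\ev_S\colon U_S\to\M_S$.

The formula $(gu)(c)=u(\alpha c)$ defines a projective transformation $g$ of order $p$, which permutes the basic open sets. Its eigenvalues are the conjugates of $\alpha$ over $F$, which are distinct. So its fixed points are isolated, and they are the embeddings of $K$ over $F$.

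The idea is to view a linear class as a $g$-invariant path between two fixed points. We need two lemmas, which are proved at the end of the section.

\begin{lem}\label{lem:aspherical}
Every basic open set $\Omega$ contains an aspherical basic open set. Moreover, there is a finite set $S\subset K$ such that $U_S\subset\Omega$, and such that every loop in $U_S$ with null-homotopic image in $\M_S$ is null-homotopic in $\Omega$.
\end{lem}

\begin{lem}\label{lem:smith}
Let $\Omega_0\supset\Omega_1\supset\dots\supset\Omega_{2e}$ be $g$-invariant basic open sets, such that each inclusion induces zero on $\pi_j$ for all $j\geq2$. Let $\eta$ be a path in $\Omega_{2e}$ between fixed points $v$ and $v'$. If $g\eta$ is homotopic to $\eta$ in $\Omega_{2e}$, then $v=v'$ and $\eta$ is null-homotopic in $\Omega_0$.
\end{lem}

\begin{proof}[Proof of Proposition{\rm~\ref{prop:radical}}]
Let $S_0\subset K$ be finite with $\#S_0\geq2$. Put $\Omega_0=\bigcap_jg^jU_{S_0}$. Given $\Omega_i$, choose an aspherical basic open set $W\subset\Omega_i$ and put $\Omega_{i+1}=\bigcap_jg^jW$. The inclusion $\Omega_{i+1}\subset\Omega_i$ factors through $W$, so we obtain a chain as in Lemma~\ref{lem:smith}. Let $S$ be given by Lemma~\ref{lem:aspherical} for $\Omega_{2e}$. We may enlarge it to contain $S_0$. Put $R=S\cup\alpha S$.

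For large $C\subset K$, the embedding $\sigma$ is defined on $K$ and is the identity on $F$. So the inclusion $v\colon K\to\CC$ and $v'=\sigma$ are fixed points of $g$. Choose an $F$-linear map $u_0\colon K\to F$ that is injective on $R$, and put
\[
\ell(x)=(1-x)u_0+xv,\qquad \ell'(x)=(1-x)u_0+xv'.
\]
Evaluating $\ell$ at the elements of $R$ gives a family $\Delta$ with $\Delta(0)=u_0(R)\subset F$ and $\Delta(1)=R$. Evaluating $\ell'$ gives $\Delta^\sigma$. Let $\beta$ be a path from $0$ to $1$ avoiding $\Sing\Delta$. For large $C$ we have $\theta_{\Delta(0)}=1$, and \eqref{eq:linear} gives $\theta_R=\rho_{\Delta^\sigma}(\theta\beta)\rho_\Delta(\beta)^{-1}$. In other words,
\[
\eta=\ell'(\theta\beta)\cdot\ell(\beta)^{-1}
\]
is a path from $v$ to $v'$ in $U_R$, and $\ev_R(\eta)=\theta_R$.

Both $\eta$ and $g\eta$ lie in $U_S$. The path $\ev_S(g\eta)$ is $\ev_{\alpha S}(\eta)$, relabelled by $c\mapsto\alpha c$. It therefore represents the class $\sigma(\alpha)^{-1}\theta_{\alpha S}\,\alpha$, where numbers act by multiplication. By Lemma~\ref{lem:affine}, this class is $\theta_S=\ev_S(\eta)$. By the choice of $S$, the paths $g\eta$ and $\eta$ are homotopic in $\Omega_{2e}$.

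Lemma~\ref{lem:smith} now shows that $\sigma$ is the identity on $K$, and that $\eta$ is null-homotopic in $\Omega_0\subset U_{S_0}$. Hence $\theta_{S_0}=1$. The finite set required in $C$ involves only $R$, $\Delta$, $\alpha$ and the rigidity of $F$, so it is independent of $\sigma$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:main}}]
After a change of coordinates over $\QQ$, the lines of $\B$ are graphs of affine functions. Let $S$ consist of $0$, $1$ and the values of these functions at $0$ and $1$. Radical fields are rigid by Propositions~\ref{prop:Q} and~\ref{prop:radical}. Together with Proposition~\ref{prop:periodic} below, this gives a finite set $C$ with $S\subset C\subset\KK$, such that every $\sigma$ admitting a linear class on $C$ is the identity on $S$. If $S$ lies in a radical field $K$, we can take $C\subset K$, and Proposition~\ref{prop:periodic} is not needed. By Proposition~\ref{prop:linear}, the arrangement $\A=\A_C$ has the required property.
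\end{proof}

\begin{cor}\label{cor:galois}\mbox{}
\begin{enumerate}
\item Let $\sigma\in\Gal(\Qbar/\QQ)$ act on $\KK$ neither as the identity nor as complex conjugation. Then there is a line arrangement $\A$ over $\KK$ with $G(\A^\sigma)\not\cong G(\A)$.
\item For every radical field $K$ there is an arrangement $\A$ over $K$ such that, for any two embeddings $\sigma_1,\sigma_2\colon K\to\CC$,
\[
G(\A^{\sigma_1})\cong G(\A^{\sigma_2})\iff\sigma_2\in\{\sigma_1,\overline{\sigma_1}\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (1), choose $C$ as in the previous proof, for a finite set $S\subset\KK$ on which neither $\sigma$ nor $\overline\sigma$ is the identity. Then use the last assertion of Proposition~\ref{prop:linear}.

For (2), let $\alpha$ be a primitive element of $K$. Every field $\sigma_1(K)$ is radical. So we can choose $C\subset K$ such that, for every $\sigma_1$, the set $\sigma_1(C)$ is large enough for the rigidity of $\{0,1,\sigma_1(\alpha)\}$. The conjugate of $\A_C$ by $\sigma_1$ is an arrangement of the form $\A_{\sigma_1(C)}$, and we conclude as in (1). Conversely, complex conjugate arrangements have homeomorphic complements.
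\end{proof}

\begin{proof}[Proof of Lemma{\rm~\ref{lem:aspherical}}]
Write $\Omega=\Omega(E)$. Choose a basis $c_0=1,c_1,\dots,c_e$ of $K$ over $F$, and let $K_j$ be the span of $c_0,\dots,c_j$. Every element of $K_j\setminus K_{j-1}$ is an $F$-multiple of $c_j-s$ for some $s\in K_{j-1}$. By descending induction on $j$, choose finite non-empty sets $S_j\subset K_{j-1}$ with the following property. Every element of $E$, and every difference of two distinct elements of the same $S_i$, is an $F$-multiple of $1$ or of some $c_j-s$ with $s\in S_j$.

Let $W_j$ be the set of $F$-linear maps $u\colon K_j\to\CC$ with $u(1)=1$ and $u(c_i)\notin u(S_i)$ for $1\leq i\leq j$. Every $u\in W_{j-1}$ is injective on $S_j$. So $W_j\to W_{j-1}$ is a fibration with fiber $\CC\setminus u(S_j)$. It is pulled back from the fibration of configuration spaces of $\CC$ that forgets the point $c_j$ of $S_j\cup\{c_j\}$. Hence $W_e$ is an aspherical basic open set contained in $\Omega$.

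Let $S$ be the union of $\{0,1\}$ and of the sets $S_j\cup\{c_j\}$. Then $U_S\subset W_e$. Take a loop in $U_S$ that is null-homotopic in $\M_S$. Normalizing the points $0$ and $1$, we see that the braid it induces on $S$ is trivial. Suppose that its image in $W_{j-1}$ is null-homotopic. Then its image in $W_j$ lies in the group of the fiber. This group injects into the pure braid group of $S_j\cup\{c_j\}$, because configuration spaces of $\CC$ are aspherical. So the image in $W_j$ is null-homotopic, and we conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Lemma{\rm~\ref{lem:smith}}]
Let $\mathcal P_i$ be the component of $\eta$ in the space of paths from $v$ to $v'$ in $\Omega_i$. By hypothesis, $\langle g\rangle\cong\ZZ/p$ acts on each $\mathcal P_i$. Since $\pi_j(\mathcal P_i)\cong\pi_{j+1}(\Omega_i)$, every sphere of positive dimension in $\mathcal P_i$ is null-homotopic in $\mathcal P_{i-1}$.

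Give $S^{2e+1}$ the standard free cellular action of $\ZZ/p$. Its $1$-skeleton maps equivariantly to the connected space $\mathcal P_{2e}$. Extend this map one orbit of cells at a time, lowering the index by one in each dimension. We obtain an equivariant map $S^{2e+1}\to\mathcal P_0$.

Lift the action to the universal cover $\tilde\Omega_0$, so that it fixes a point $\tilde v$ above $v$. Lifting the paths gives an equivariant map
\[
h\colon S^{2e+1}\times[0,1]\to\tilde\Omega_0,\qquad h(\,\cdot\,,0)=\tilde v,\quad h(\,\cdot\,,1)=\tilde v',
\]
where $\tilde v'$ is the end point of the lift of $\eta$. We must show that $\tilde v'=\tilde v$.

Suppose not. Collapse to a point the complement of a small invariant open ball centered at $\tilde v$ and not containing $\tilde v'$. The result is the one-point compactification of the tangent representation $V$ at $v$. Consider the vector bundle with fiber $V$ over the lens space $L=S^{2e+1}/\langle g\rangle$. In its fiberwise compactification, $h$ gives a homotopy from the zero section to the section at infinity. Pulling back the Thom class, we see that the Euler class vanishes.

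But $v$ is an isolated fixed point, so $V$ is a sum of $e$ non-trivial characters. The Euler class is then a product of $e$ generators of $H^2(L;\ZZ)$, and it generates $H^{2e}(L;\ZZ)\cong\ZZ/p$. This is a contradiction.
\end{proof}

\section{Periodic points}\label{sec:periodic}

We now treat the remaining generators of $\KK$. Every finite subset of $\Qsol$ is rigid, by Propositions~\ref{prop:Q} and~\ref{prop:radical}. In this section, the finite sets required in $C$ lie in $\Qsol(r)$.

\begin{propo}\label{prop:periodic}
Let $f$ be a postcritically finite map of degree at least two, which is a composition of rational maps of degree at most two over $\Qsol$. Let $r\in\CC$ be a periodic point of $f$. Then $\sigma(r)=r$ for large $C$.
\end{propo}

Let $r\in\Qbar\setminus\Qsol$, and let $S\subset\Qsol$ be finite with $\#S\geq2$. For large $C$ we have $\theta_S=1$. By (F2), the class $\theta_{S\cup\{r\}}$ is the push of $r$ along a path $\eta_S(r)$ from $r$ to $\sigma(r)$ in $\CC\setminus S$, unique up to homotopy. These paths are compatible with the inclusions of the sets $S$.

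If $\Delta$ is a family over $\Qsol$ and $S\supset\Sing\Delta$, then for large $C$
\begin{equation}\label{eq:push}
\theta_{\Delta(r)}=\rho_\Delta(\eta_S(r)).
\end{equation}
Indeed, choose $s\in\QQ\setminus S$ and a path $\beta$ from $s$ to $r$ in $\CC\setminus S$. Then $\theta\beta$ is homotopic to $\eta_S(r)\beta$ in $\CC\setminus S$, and $\theta_{\Delta(s)}=1$. So \eqref{eq:push} is \eqref{eq:linear}.

\begin{lem}\label{lem:quadratic}
Let $q$ be a composition of non-constant rational maps of degree at most two over $\Qsol$. For all $r$ and $S$ as above, there is a finite set $S'\subset\Qsol$, containing the finite points of $q^{-1}(S\cup\{\infty\})$, such that for large $C$
\[
q\circ\eta_{S'}(r)\simeq\eta_S(q(r))\quad\text{in }\CC\setminus S.
\]
\end{lem}

\begin{proof}
Note that $q(r)\notin\Qsol\cup\{\infty\}$. The statement is stable under composition, and under enlarging $S'$. Since $\Qsol$ is closed under square roots, it suffices to treat affine maps, $1/x$ and $x^2$. For affine maps it is Lemma~\ref{lem:affine}.

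For $q(x)=1/x$ we may assume $0\in S$. The family $\Delta=\{cx\mid c\in S\}\cup\{1\}$ has fibers $\Delta(x)=x\cdot(S\cup\{1/x\})$. The claim follows from \eqref{eq:push} and Lemma~\ref{lem:affine}.

For $q(x)=x^2$, choose $R\subset\Qsol$ such that squaring is a bijection from $R$ to $S$. For $w\in\CC$ consider the family of tangents to a parabola
\[
\Delta_w=\{ax+a^2\mid a\in R\cup\{w\}\}.
\]
The lines indexed by $a$ and $b$ meet over $x=-a-b$. So $\Delta_w$ is not a pencil if $w\notin R$, and $\{0\}\cup\Sing\Delta_w=\Xi(w)$, where $\Xi$ is a family of affine functions of $w$ over $\Qsol$. It consists of $0$, the constants $-a-b$ for $a\neq b$ in $R$, and the functions $-a-w$ for $a\in R$. Also $\Delta_w(0)=S\cup\{w^2\}$.

Put $S'=R\cup\Sing\Xi$, which contains $-R$, and let $w$ move along $\eta=\eta_{S'}(r)$. The points of $\Xi(w)$ stay distinct, and so do those of $\Delta_w(0)$. This isotopy gives the class $\rho_\Xi(\eta)$ on the base. On the fiber over $0$ it gives the class $\phi$ that pushes $r^2$ along $q\circ\eta$. Carrying a loop $\beta$ based at $0$ along the isotopy, we find
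\[
\phi\,\rho_{\Delta_r}(\beta)=\rho_{\Delta_{\sigma(r)}}\bigl(\rho_\Xi(\eta)\beta\bigr)\,\phi.
\]
By \eqref{eq:push}, $\rho_\Xi(\eta)=\theta_{\Xi(r)}$. By \eqref{eq:linear}, the same identity therefore holds with $\theta_{\Delta_r(0)}$ in place of $\phi$. So $\phi^{-1}\theta_{\Delta_r(0)}$ centralizes the monodromy group of $\Delta_r$, and it is trivial by Lemma~\ref{lem:fill}(2). The claim follows from (F2).
\end{proof}

\begin{proof}[Proof of Proposition{\rm~\ref{prop:periodic}}]
Replacing $f$ by an iterate, we may assume that $f(r)=r$. We may also assume that $r\notin\Qsol$. Let $P\subset\PP^1(\Qsol)$ be the union of the forward orbits of the critical values. If $\#P=2$, then $f$ is conjugate over $\Qsol$ to $x^{\pm d}$, and $r\in\Qsol$. So $\#P\geq3$. After a conjugation over $\Qsol$, we may assume that $\infty\in P$.

Put $X=\PP^1\setminus P$ and $Y=f^{-1}(X)$. Then $Y\subset X$, and $f\colon Y\to X$ is a covering of degree at least two. The Euler characteristics differ, so $Y\neq X$. For the hyperbolic metrics, $f\colon Y\to X$ is a local isometry, whereas the inclusion $Y\subset X$ is strictly contracting.

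By Lemma~\ref{lem:quadratic}, for large $C$ there is a path $\eta$ from $r$ to $\sigma(r)$ in $Y$ such that $f\circ\eta$ is homotopic to $\eta$ in $X$. Replace $\eta$ by the geodesic of $Y$ in its homotopy class, and let $l$ be its length. Then $f\circ\eta$ is a geodesic of $X$ of length $l$, so it is the shortest path in its class. If $l>0$, the path $\eta$ lies in the same class and has length less than $l$ in $X$. Hence $l=0$ and $\sigma(r)=r$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $\alpha=\sqrt[n]2$ with $n\geq2$. In this case the general constructions can be replaced by the explicit set
\[
C=\Bigl\{0,\ \tfrac12,\ \tfrac1{1-\alpha},\ 1,\ \alpha,\ \alpha^2,\ \dots,\ \alpha^n=2\Bigr\}.
\]
Let $\theta$ be a linear class on $C$. The proof of Lemma~\ref{lem:affine} applies to $y\mapsto2-y$ on $\{0,1,2\}$, and to $y\mapsto\alpha y$ on $\{0,1,\alpha,\dots,\alpha^{n-1}\}$.

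The group $\Mod(\{0,1,2\})$ is free on two twists, which the first map exchanges. Since $\theta_{\{0,1,2\}}$ commutes with this map, it is trivial. The second map shows that the variation $\kappa$ of
\[
\log\frac{y_{\alpha^i}-y_0}{y_{\alpha^{i-1}}-y_0}
\]
along $\theta$ does not depend on $i\in\{1,\dots,n\}$. Summing over $i$ gives $n\kappa=0$. As $e^\kappa=\sigma(\alpha)/\alpha$, we get $\sigma(\alpha)=\alpha$.

The argument is valid for every root of $x^n-2$. So the conjugates of $\A_C$ have exactly $\lfloor n/2\rfloor+1$ pairwise non-isomorphic fundamental groups, all with the same profinite completion.
\end{ex}

\begin{ex}
Take $n=3$ in the previous example. The polynomial $x^3-2$ is irreducible over the maximal cyclotomic field. So some $\sigma\in\Gal(\Qbar/\QQ)$ fixes all roots of unity and sends $\sqrt[3]2$ to a non-real root. By Galois equivariance (\cite[\S3.3.4]{Cad}, recalled in \cite[\S1]{GB22}), the real arrangement $\A_C$ and its conjugate $\A_C^\sigma$ have the same $\I$-invariants, and the same loop linking numbers with values in finite cyclic groups. Their fundamental groups are not isomorphic.
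\end{ex}

\begin{ex}
For $n=2^k$ with $k\geq1$, the map $x\mapsto x^n-1$ is a composition of quadratic maps. Its finite critical orbit is $0\mapsto-1\mapsto0$. Its finite fixed points are the roots of $x^n-x-1$, whose Galois group over $\QQ$ is the symmetric group $S_n$~\cite{Osa}. These roots lie in $\KK$, so Theorem~\ref{thm:main} applies to non-solvable fields of arbitrarily large degree.
\end{ex}

\begin{ex}
Let $X$ be an elliptic curve over $\Qsol$. Multiplication by $2$ is a product of two isogenies of degree two over $\Qsol$. On the $x$-line it induces a composition of two quadratic maps, whose postcritical set consists of the images of the $2$-torsion points. The abscissae of the points of odd order are periodic, so they lie in $\KK$.

It follows that $\KK$ contains every algebraic number of degree at most five. Indeed, a non-trivial splitting field $L$ of a quintic over $\Qsol$ has group $A_5$. We use Klein's solution of the quintic~\cite{Kle}. Twisting the icosahedral cover $X(5)\to X(1)$ by $L$ gives a conic, which has infinitely many points over $\Qsol$. So $L$ is generated over $\Qsol$ by the abscissae of the $5$-torsion points of some elliptic curve over $\Qsol$.
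\end{ex}

\begin{rmk}\label{rmk:open}
We do not know whether Theorem~\ref{thm:main} holds with $\Qbar$ in place of $\KK$. If it did, every element of $\Gal(\Qbar/\QQ)$ other than the identity and complex conjugation would change the fundamental group of some line arrangement. Our arguments stop at two places. Proposition~\ref{prop:radical} needs an element of finite order in $K^*/F^*$, and Lemma~\ref{lem:quadratic} is proved only for compositions of quadratic maps. We have also made no attempt to minimize the number of lines.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACC} E.~Artal Bartolo, J.~Carmona Ruber and J.~I.~Cogolludo-Agust\'in, \emph{Braid monodromy and topology of plane curves}, Duke Math. J. \textbf{118} (2003), 261--278.

\bibitem{ACCM} E.~Artal Bartolo, J.~Carmona Ruber, J.~I.~Cogolludo-Agust\'in and M.~Marco Buzun\'ariz, \emph{Topology and combinatorics of real line arrangements}, Compos. Math. \textbf{141} (2005), 1578--1588.

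\bibitem{ACGM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in, B.~Guerville-Ball\'e and M.~Marco Buzun\'ariz, \emph{An arithmetic Zariski pair of line arrangements with non-isomorphic fundamental group}, RACSAM \textbf{111} (2017), 377--402.

\bibitem{AFG} E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, arXiv:1407.3387 (2014).

\bibitem{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, \emph{Faithful actions of the absolute Galois group on connected components of moduli spaces}, Invent. Math. \textbf{199} (2015), 859--888.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Cad} W.~Cadegan-Schlieper, \emph{On the geometry and topology of hyperplane complements associated to complex and quaternionic reflection groups}, Ph.D. thesis, UCLA, 2018.

\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

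\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GB16} B.~Guerville-Ball\'e, \emph{An arithmetic Zariski 4-tuple of twelve lines}, Geom. Topol. \textbf{20} (2016), 537--553.

\bibitem{GB22} B.~Guerville-Ball\'e, \emph{The loop-linking number of line arrangements}, Math. Z. \textbf{301} (2022), 1821--1850.

\bibitem{Ker} S.~P.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem{Kle} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem{LP} M.~L\"onne and M.~Penegini, \emph{A faithful action of $\Gal(\Qbar/\QQ)$ on Zariski multiplets}, arXiv:2503.09467 (2025).

\bibitem{Mat} S.~Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. \textbf{90} (1987), 343--358.

\bibitem{Osa} H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

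\bibitem{PT} F.~Pop and A.~Topaz, \emph{A linear variant of GT}, arXiv:2104.10504 (2021).

\bibitem{Rod} A.~Rodau, \emph{Homology inclusion of complex line arrangements}, arXiv:2501.10558 (2025).

\bibitem{Ryb} G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148.

\bibitem{Suc} A.~I.~Suciu, \emph{Profinite completions and cohomology jump loci}, arXiv:2609.38675 (2026).

\end{thebibliography}

\end{document}
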